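\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\V{\mathcal{V}}
\newcommand\sym[1]{\mathcal{S}^{#1}}
\DeclareMathOperator\ml{mlt}
\DeclareMathOperator\gcr{gcr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tint{int}

\begin{document}
\title[An elementary proof of the Blekherman--Sinn formulas]{Maximum Likelihood Threshold and Generic Completion Rank: An Elementary Proof of the Blekherman--Sinn Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
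Blekherman and Sinn computed the maximum likelihood threshold and the generic completion rank of all complete bipartite graphs, and so proved that these invariants can differ. We give a short, self-contained proof of their formulas. The hardest step, the lower bound on the threshold, is reduced to one explicit identity among squares of linear forms. We also derive their two formulas for clique sums from a single gluing argument.
\end{abstract}

\maketitle

\section*{Introduction}
A Gaussian graphical model on a graph $G$ can often be fitted from far fewer observations than it has variables. The number of observations needed for the maximum likelihood estimator to exist almost surely is the \emph{maximum likelihood threshold} $\ml(G)$. By work of Dempster \cite{Dempster}, the estimator exists exactly when some positive definite matrix agrees with the sample covariance matrix on the diagonal and on the edges of $G$. Buhl \cite{Buhl} bounded the threshold in terms of clique number and treewidth. Uhler \cite{Uhler} bounded it from above by an algebraic invariant, the \emph{generic completion rank} $\gcr(G)$, which Gross and Sullivant \cite{GS} related to rigidity theory. Blekherman and Sinn \cite{BS} found the first graphs for which Uhler's bound is strict. The purpose of this paper is to prove their results by elementary means.

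\vspace{1em}
\noindent\textbf{Main Results.} The principal theorem of \cite{BS} is the following.

\begin{Thm*}[Theorems~\ref{thm:gcr} and \ref{thm:mlt}]
Let $n\geq m\geq 2$, and let $M$ be the least $k$ with $\binom{k+1}{2}\geq m+n$. Then
\[
\gcr(K_{m,n})=\begin{cases} m & \text{if } n\leq\binom m2,\\ m+1 & \text{if } n>\binom m2,\end{cases}
\qquad\text{and}\qquad
\ml(K_{m,n})=\min\{M,m+1\}.
\]
\end{Thm*}

We know of two earlier proofs. The original one uses a rank bound of Grone and Pierce \cite{GP} for extreme rays, dimension counts in Grassmannians, and generic smoothness. The second is due to Bernstein, Dewar, Gortler, Nixon, Sitharam, and Theran \cite[Section~5]{BDGNST}. It is brief, but its lower bound rests on two substantial results: a general bound on $\ml(G)$ in terms of global rigidity, and the generic global rigidity of $K_{m,n}$. Connelly, Gortler, and Theran \cite{CGT} prove the latter from alternating configurations on the rational normal curve, the super stability theorem of \cite{CG}, the stress count of Bolker and Roth \cite{BR}, trilateration, and a theorem of Gortler, Healy, and Thurston \cite{GHT}.

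Our proof needs none of these results. Given $k$ observations, each vertex carries a vector $p\in\R^k$, and we study linear relations among the matrices $pp^t$. If $m+n\leq\binom{k+1}{2}$, there is generically no relation, and the estimator exists. If $m+n>\binom{k+1}{2}$ and $k\leq m$, we write down a relation, identity~\eqref{eq:identity}, whose signs follow the two color classes. All but one of its terms form a basis of the symmetric matrices, so the signs survive perturbation, and the estimator fails to exist on an open set.

The two translations between relations and the estimator are known. Lemma~\ref{lem:diagonal} is a computation of Bolker and Roth \cite[Lemma~5]{BR}, used for the same purpose in \cite{BDGNST}. Lemma~\ref{lem:stress} is a short form of a construction of Connelly and Gortler \cite[Section~4]{CG}, and a similar matrix appears in \cite{BS}. Our contribution is Lemma~\ref{lem:open}, which replaces the genericity arguments of both earlier proofs. Its identity modifies the familiar relation among the squares of $e_i$, $e_i-e_j$, and $e_1+\dots+e_k$, which covers only color classes of sizes $k$ and $\binom k2+1$. Compare the extremal correlation matrices of these sizes constructed by Gribling, de~Laat, and Laurent \cite[Section~3]{GLL}.

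We also reprove the other main result of \cite{BS}.

\begin{Thm*}[Theorem~\ref{thm:cliquesum}]
If $G$ is a clique sum of $G_1$ and $G_2$, then
\[
\gcr(G)=\max\{\gcr(G_1),\gcr(G_2)\}\quad\text{and}\quad \ml(G)=\max\{\ml(G_1),\ml(G_2)\}.
\]
\end{Thm*}

In \cite{BS} the first formula is proved by completing a complex matrix entry by entry, and the second through extreme rays of dual cones. We obtain both from the standard gluing of Gram representations, which Laurent and Varvitsiotis \cite{LV} used for the Gram dimension.

\section{The two invariants and clique sums}
Let $G=(V,E)$ be a simple graph with $N$ vertices, and let $\sym N$ be the space of real symmetric $N\times N$ matrices. The projection $\pi_G\colon\sym N\to\R^V\oplus\R^E$ records the diagonal entries and the entries indexed by edges. Elements of its target are \emph{partial matrices}, and a preimage of a partial matrix is a \emph{completion}. We write $\V_k$ for the variety of symmetric $N\times N$ matrices of rank at most $k$. For $k\leq N$ it is irreducible of dimension $kN-\binom k2$, and the matrices $PP^t$ with $P\in\R^{N\times k}$ are Zariski dense in it. We call such a matrix $P$ a \emph{configuration} in $\R^k$ and regard its rows as vectors attached to the vertices.

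\begin{Def}
The \emph{generic completion rank} $\gcr(G)$ is the least $k$ for which $\pi_G(\V_k)$ is Zariski dense in the space of partial matrices. The \emph{maximum likelihood threshold} $\ml(G)$ is the least $k$ for which $\pi_G(PP^t)$ has a positive definite completion for Lebesgue almost every $P\in\R^{N\times k}$.
\end{Def}

Both conditions hold for $k=N$ and persist when $k$ increases. For the second condition, note that appending a column $q$ to $P$ adds $qq^t$ to every completion.

\begin{Rem}
In \cite{BS} the threshold is defined by requiring that the set $Z$ of positive semidefinite matrices $A$ of rank $k$ for which $\pi_G(A)$ has no positive definite completion lie in a proper subvariety of $\V_k$. This gives the same number. If $Z$ lies in a proper subvariety, then $\{P\colon PP^t\in Z\}$ is a null set. Otherwise $Z$, being semialgebraic, contains a nonempty open subset of the manifold of positive semidefinite matrices of rank $k$, and $\{P\colon PP^t\in Z\}$ has interior points.
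\end{Rem}

Let $L_G\subset\sym N$ be the space of matrices whose off-diagonal entries vanish at all non-edges. It is the orthogonal complement of $\ker\pi_G$ for the trace inner product, so it is dual to the space of partial matrices. A \emph{stress} of a configuration $P$ is a matrix $\Omega\in L_G$ with $\Omega P=0$. Finally, put
\[
\Sigma_G^k=\{\pi_G(PP^t)\colon P\in\R^{N\times k}\}.
\]
For all $k\geq N$ this is the cone $\Sigma_G$ of partial matrices with a positive semidefinite completion. The next two propositions are standard, see \cite{GS,BS,BDGNST}, and we include their proofs.

\begin{Prop}\label{prop:gcr}
The following are equivalent.
\begin{enumerate}
\item $\gcr(G)\leq k$.
\item Some configuration in $\R^k$ has no nonzero stress.
\item $\pi_G(PP^t)\in\tint\Sigma_G^k$ for almost every $P\in\R^{N\times k}$.
\end{enumerate}
\end{Prop}

\begin{proof}
The polynomial map $P\mapsto\pi_G(PP^t)$ has differential $Q\mapsto\pi_G(PQ^t+QP^t)$. Since $\tr(\Omega(PQ^t+QP^t))=2\tr(Q^t\Omega P)$, the annihilator of the image of the differential is the space of stresses of $P$. So (2) says that the differential is surjective somewhere. Statement (1) says that the coordinates of the map are algebraically independent, which is equivalent to (2) by the Jacobian criterion. If (2) holds, then some maximal minor of the Jacobian is nonzero almost everywhere, and the implicit function theorem gives (3). Lastly, (3) implies (1) because nonempty open sets are Zariski dense.
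\end{proof}

\begin{Prop}\label{prop:mlt}
For a configuration $P$, the following are equivalent.
\begin{enumerate}
\item $\pi_G(PP^t)$ has a positive definite completion.
\item $P$ has no nonzero positive semidefinite stress.
\item $\pi_G(PP^t)\in\tint\Sigma_G$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $A$ is a completion and $\Omega$ is a stress, then $\tr(\Omega A)=\tr(\Omega PP^t)=0$. Hence (1) implies (2). If (1) fails, the separation theorem gives a nonzero $\Omega\in\sym N$ with $\tr(\Omega C)\geq0\geq\tr(\Omega A)$ for all positive definite $C$ and all $A\in PP^t+\ker\pi_G$. Then $\Omega$ is positive semidefinite, lies in $L_G$, and satisfies $\tr(P^t\Omega P)\leq0$. So $\Omega P=0$ and (2) fails.

Since $\pi_G$ is an open map, (1) implies (3). If (3) holds, then $\pi_G(PP^t-\varepsilon I)$ has a positive semidefinite completion for some $\varepsilon>0$, and adding $\varepsilon I$ to it gives (1).
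\end{proof}

As $\Sigma_G^k\subset\Sigma_G$, the two statements numbered (3) yield Uhler's inequality $\ml(G)\leq\gcr(G)$. They also allow us to treat clique sums for both invariants at once. Recall that $G=(V_1\cup V_2,E_1\cup E_2)$ is a \emph{clique sum} of $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ if $V_1\cap V_2$ is a clique in both graphs.

\begin{Thm}\label{thm:cliquesum}
If $G$ is a clique sum of $G_1$ and $G_2$, then $\gcr(G)=\max\{\gcr(G_1),\gcr(G_2)\}$ and $\ml(G)=\max\{\ml(G_1),\ml(G_2)\}$.
\end{Thm}

\begin{proof}
Let $\rho_i$ restrict partial matrices from $G$ to $G_i$. For every $\ell$ we have
\[
\Sigma_G^\ell=\rho_1^{-1}(\Sigma_{G_1}^\ell)\cap\rho_2^{-1}(\Sigma_{G_2}^\ell).
\]
The inclusion from left to right is clear. Conversely, suppose that the two restrictions of a partial matrix come from configurations in $\R^\ell$. These have the same Gram matrix on the clique $V_1\cap V_2$, so they agree there after an orthogonal transformation of one of them. Together they then form a configuration with the given partial matrix.

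The maps $\rho_i$ are continuous and open, so the same equality holds with each $\Sigma^\ell$ replaced by its interior. Moreover, $\rho_i(\pi_G(PP^t))=\pi_{G_i}(P_iP_i^t)$, where $P_i$ consists of the rows of $P$ indexed by $V_i$. By Fubini's theorem, the statement ``almost every configuration in $\R^k$ has its partial matrix in $\tint\Sigma^\ell$'' therefore holds for $G$ if and only if it holds for both $G_1$ and $G_2$. For each of the three graphs, this statement means $\gcr\leq k$ when $\ell=k$, and $\ml\leq k$ when $\ell=N$.
\end{proof}

\section{Complete Bipartite Graphs}
From now on $G=K_{m,n}$ with $n\geq m\geq2$. We split configurations and elements of $L_G$ according to the color classes,
\[
P=\begin{pmatrix}X\\ Y\end{pmatrix},\qquad
\Omega=\begin{pmatrix}D_1&B\\ B^t&D_2\end{pmatrix},
\]
where $X$ has rows $x_1^t,\dots,x_m^t$, $Y$ has rows $y_1^t,\dots,y_n^t$, and $D_1,D_2$ are diagonal. Then $\Omega$ is a stress of $P$ exactly when
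\begin{equation}\label{eq:stress}
D_1X+BY=0\qquad\text{and}\qquad B^tX+D_2Y=0.
\end{equation}
For $v\in\R^k$ we write $v^2=vv^t\in\sym k$ and call this matrix the \emph{square} of $v$. We begin with the generic completion rank.

\begin{Thm}\label{thm:gcr}
We have $\gcr(K_{m,n})=m$ if $n\leq\binom m2$, and $\gcr(K_{m,n})=m+1$ otherwise.
\end{Thm}

The following lemma gives the essential upper bound for both invariants.

\begin{Lem}\label{lem:diagonal}
If $m+n\leq\binom{k+1}{2}$, then for almost every configuration in $\R^k$, all stresses have zero diagonal.
\end{Lem}

\begin{proof}
Squares span $\sym k$, which has dimension $\binom{k+1}{2}$. So the $m+n$ matrices $x_i^2,y_j^2$ are linearly independent for some configuration, and hence for almost every one. By \eqref{eq:stress}, a stress satisfies $X^tD_1X=-X^tBY=Y^tD_2Y$, that is,
\[
\sum_i(D_1)_{ii}\,x_i^2=\sum_j(D_2)_{jj}\,y_j^2.
\]
Independence forces $D_1=0$ and $D_2=0$.
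\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcr}]
The lower bounds are as in \cite{BS}. The $m\times m$ minors of the fully specified $m\times n$ block vanish on $\V_{m-1}$, so $\gcr(G)\geq m$. If $n>\binom m2$, then $\dim\V_m=mn+m+\binom m2$ is less than the number $mn+m+n$ of specified entries, so $\gcr(G)\geq m+1$.

For the upper bounds we use Proposition~\ref{prop:gcr}(2). In $\R^{m+1}$, take $x_i=e_i$ and $y_j=e_{m+1}$ for all $i,j$. Then \eqref{eq:stress} reads $(D_1\mid *)=0$ and $(B^t\mid D_2\mathbf 1)=0$, where $\mathbf 1$ is the all-ones vector. So $\Omega=0$, and $\gcr(G)\leq m+1$. If $n\leq\binom m2$, then $m+n\leq\binom{m+1}{2}$. By Lemma~\ref{lem:diagonal}, there is a configuration in $\R^m$ with $X$ invertible whose stresses all have $D_1=0$ and $D_2=0$. Then $B^tX=0$ gives $B=0$, so $\gcr(G)\leq m$.
\end{proof}

Next we determine the maximum likelihood threshold.

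\begin{Thm}\label{thm:mlt}
Let $M$ be the least $k$ with $\binom{k+1}{2}\geq m+n$. Then $\ml(K_{m,n})=\min\{M,m+1\}$.
\end{Thm}

Call a configuration in $\R^k$ \emph{balanced} if there are numbers $a_i,b_j\geq0$ and a positive definite matrix $S$ with
\[
\sum_{i=1}^m a_i\,x_i^2=S=\sum_{j=1}^n b_j\,y_j^2.
\]
The lower bound follows from two lemmas about such configurations.

\begin{Lem}\label{lem:stress}
A balanced configuration in $\R^k$, $k\geq1$, has a nonzero positive semidefinite stress.
\end{Lem}

\begin{proof}
Let $\Delta=\diag(\sqrt{a_1},\dots,\sqrt{a_m},\sqrt{b_1},\dots,\sqrt{b_n})$, and let $U$ and $W$ consist of the first $m$ and the last $n$ rows of $\Delta PS^{-1/2}$. Then $U^tU=W^tW=I_k$. Hence the matrix
\[
\Psi=\begin{pmatrix}I_m&-UW^t\\ -WU^t&I_n\end{pmatrix}
\]
satisfies $\Psi\Delta PS^{-1/2}=0$, and it is positive semidefinite because $UW^t$ has operator norm at most $1$. So $\Delta\Psi\Delta\in L_G$ is a positive semidefinite stress of $P$. Its diagonal entries are the $a_i$ and $b_j$, which are not all zero.
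\end{proof}

\begin{Lem}\label{lem:open}
If $1\leq k\leq m$ and $m+n>\binom{k+1}{2}$, then the balanced configurations in $\R^k$ contain a nonempty open set.
\end{Lem}

\begin{proof}
The numbers $m-k$ and $n-k$ are nonnegative, and their sum is at least $\binom{k+1}{2}+1-2k=\binom{k-1}{2}$. We can therefore partition the pairs $ij$ with $1\leq i<j<k$ into sets $F_+$ and $F_-$ with $|F_+|\leq m-k$ and $|F_-|\leq n-k$. Put $z=e_1+\dots+e_{k-1}+ke_k$. Then
\begin{equation}\label{eq:identity}
\sum_{i=1}^k c_i\,e_i^2+\sum_{ij\in F_+}(e_i+e_j)^2
\;=\;z^2+k\sum_{i<k}(e_i-e_k)^2+\sum_{ij\in F_-}(e_i-e_j)^2
\end{equation}
with all $c_i>0$. Indeed, the off-diagonal entries agree: we get $1=1$ at $ij\in F_+$, $0=1-1$ at $ij\in F_-$, and $0=k-k$ at $ik$. The diagonals agree for $c_k=k^2+k(k-1)$ and $c_i=1+k+d_i^--d_i^+$ $(i<k)$, where $d_i^\pm\leq k-2$ is the number of pairs in $F_\pm$ containing $i$.

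The left side of \eqref{eq:identity} is positive definite and involves $k+|F_+|\leq m$ vectors, while the right side involves $k+|F_-|\leq n$ vectors. Use the former as some of the $x_i$ and the latter as some of the $y_j$. Place the remaining vectors arbitrarily and give them coefficient zero. This configuration is balanced.

The squares in \eqref{eq:identity} other than $z^2$ form a basis of $\sym k$: they are the $e_i^2$ together with one square $(e_i\pm e_j)^2$ for each pair $1\leq i<j\leq k$. The identity expresses $z^2$ in this basis, and all its coordinates are nonzero. After any sufficiently small perturbation of the configuration, the corresponding squares still form a basis. By Cramer's rule, the coordinates of the perturbed $z^2$ vary continuously and so keep their signs. Thus \eqref{eq:identity} persists with nearby positive coefficients, and its left side stays positive definite. Hence all nearby configurations are balanced.
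\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mlt}]
A positive semidefinite matrix with zero diagonal is zero. So Lemma~\ref{lem:diagonal} and Proposition~\ref{prop:mlt} give $\ml(G)\leq M$. We also have $\ml(G)\leq\gcr(G)\leq m+1$. Now let $k=\min\{M,m+1\}-1$. Then $1\leq k\leq m$ and $\binom{k+1}{2}<m+n$. By Lemmas~\ref{lem:stress} and \ref{lem:open}, every configuration in some nonempty open subset of $\R^{N\times k}$ has a nonzero positive semidefinite stress. Proposition~\ref{prop:mlt} gives $\ml(G)>k$.
\end{proof}

\begin{Cor}
The two invariants of $K_{m,n}$ differ if and only if $m+n\leq\binom m2$. In particular, they agree when $m\leq4$ and when $n>\binom m2$. Moreover, $\ml(K_{m,m})=2\sqrt m+O(1)$, while $\gcr(K_{m,m})=m$ for $m\geq3$.
\end{Cor}

\begin{proof}
If $n>\binom m2$, then $M\geq m+1$ and both invariants equal $m+1$. Otherwise they equal $m$ and $M\leq m$, and $M<m$ means $m+n\leq\binom m2$. This inequality fails for $m\leq4$, where $2m>\binom m2$. For $n=m$, solving $\binom{k+1}{2}\geq2m$ gives $M=2\sqrt m+O(1)$.
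\end{proof}

\begin{Exm}
For $K_{5,5}$ the theorems give $\ml=4$ and $\gcr=5$. That three observations do not suffice is certified by \eqref{eq:identity} with $k=3$ and $F_+=\{12\}$:
\[
3e_1^2+3e_2^2+15e_3^2+(e_1+e_2)^2=(e_1+e_2+3e_3)^2+3(e_1-e_3)^2+3(e_2-e_3)^2.
\]
\end{Exm}

\end{document}
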